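# Sharp Stein kernel bounds for Gaussian approximation on rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Koike bounded the error of Gaussian approximation on rectangles in $\mathbb R^d$ by $C(\Delta/\sigma^2)\log d\cdot\log(\sigma^2/\Delta)$. Here $\Delta$ is the $L^1$ Stein discrepancy and $\sigma^2$ is the smallest eigenvalue of the Gaussian covariance. We replace the product of the logarithms by their sum, and show that both terms are necessary. For the $L^2$ discrepancy we prove the bound $C\Delta\log d/\sigma$, which is sharp in all three parameters. A third bound gives a second-order Poincaré inequality on rectangles with linear rate for every correlation matrix.

## 1. Introduction

Throughout, $d\ge3$, $L=\log d$, and $\lesssim$ hides an absolute constant. Let $Z\sim N(0,\Sigma)$, where $\Sigma$ has unit diagonal and smallest eigenvalue $\sigma^2\ge0$. Write $|u|_\Sigma^2=u^\top\Sigma u$. For a centered random vector $W$ in $\mathbb R^d$, put
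$$\rho=\rho(W,Z)=\sup_{R}|P(W\in R)-P(Z\in R)|,$$
where $R$ ranges over axis-parallel rectangles.

A *Stein kernel* for $W$ is an integrable random matrix $\tau$ such that
$$E\langle W,\nabla f(W)\rangle=E\langle\tau,\nabla^2f(W)\rangle\tag{1}$$
for all smooth $f$ with bounded derivatives of all orders. Conditioning $\tau$ on $W$ gives the definition in [FK21]. Set
$$M=\tau-\Sigma,\qquad \Delta_p=\big\|\max_{j,k}|M_{jk}|\big\|_{p}.$$
Let $D\in[0,\infty]$ be the smallest number such that
$$|u^\top Mu|\le D|u|_\Sigma^2\qquad\text{for all }u=e_j\pm e_k,\quad 1\le j,k\le d.$$
The random variable $D$ is invariant under rescaling of coordinates, and $D\le2\sigma^{-2}\max_{j,k}|M_{jk}|$.

### Previous results

The main theorem of Fang and Koike [FK21, Theorem 1.1] is
$$\rho\lesssim\frac{\Delta_1}{\sigma^2}\,L\,\Big(1\vee\Big|\log\frac{\Delta_1}{\sigma^2}\Big|\Big).\tag{2}$$
For arbitrary $\Sigma$, Chernozhukov, Chetverikov, Kato and Koike [CCKK22] proved
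$$\rho\lesssim\sqrt{\Delta_1}\,L.\tag{3}$$

Fang, Koike, Liu and Zhao [FKLZ, Theorem 1.2] replaced $\Delta_1/\sigma^2$ in (2) by a discrepancy involving only pairs of coordinates. Lopes and Masini [LM, Theorem 2.2] introduced $D$ for Gaussian $W$ and proved $\rho\lesssim DL\log(1+1/D)$. Both results keep the product of two logarithms.

More is known for normalized sums of $n$ independent vectors. For bounded coordinates and $\sigma\gtrsim1$, the optimal rate is $\sqrt{L^3/n}$ [AL]. For arbitrary $\Sigma$, rates near $n^{-1/2}$ were obtained in [LM, CCKK26], following [GZ]. For sub-exponential coordinates, [CCKK26] gives $\sqrt{L^3\log^3n/n}$. For i.i.d. log-concave summands, [FK24] and the recent proof of the KLS conjecture (see [BKL]) give $\sqrt{\log^3(dn)/n}$. These results use independence and do not cover general Stein kernels.

### New results

**Theorem 1.** Let $W$ have a Stein kernel, and let $0<\delta\le1/2$.

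(a) For every $\Sigma$, if $ED\le\delta$, then $\rho\lesssim\delta\,\big(L+\log(1/\delta)\big)$.

(b) For every $\Sigma$, $\ \rho\lesssim\|D\|_2\,L$.

(c) If $\sigma>0$, then $\rho\lesssim\Delta_2L/\sigma$. If $\Delta_1/\sigma\le\delta$, then $\rho\lesssim\delta\big(L+\sqrt L\log(1/\delta)\big)$.

Part (a), with $\delta=2\Delta_1/\sigma^2$, improves (2) under the same hypotheses. Part (b) removes the factor $\log(1+1/D)$ from [LM, Theorem 2.2]. Part (c) improves $\sigma^{-2}$ to $\sigma^{-1}$. For Gaussian $W$, the power $\sigma^{-1}$ also follows from the derivative estimates of [AL, Section 3]; here $M$ may depend on $W$.

**Theorem 2 (sharpness).**

(a) Let $\Sigma=I_d$ and $0<\delta\le1/2$. There is $W$ with $ED\le\delta$, $\Delta_1\le\delta$ and $\rho\gtrsim\min\{1,\delta(L+\log(1/\delta))\}$.

(b) In the same setting, there is a Gaussian $W$ with $D=\delta$ and $\rho\gtrsim\min\{1,\delta L\}$.

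(c) Let $d$ exceed an absolute constant, and let $0<\Delta\le\sigma^2<1$. There are $\Sigma$ with smallest eigenvalue $\sigma^2$ and a Gaussian $W$ with $\Delta_2=\Delta$ and $\rho\gtrsim\min\{1,\Delta L/\sigma\}$.

Part (b) is elementary, and (c) is a uniform version of a lower bound in [CCKK22, Proposition B.1]. For $\Delta>\sigma^2$, the bound (3) is better than Theorem 1(c).

When two coordinates nearly coincide, $D$ can be of order one even though $\rho$ is small. The next theorem covers this situation, because it normalizes $M$ on one side only.

**Theorem 3.** Let $\Sigma$ be any correlation matrix, $\delta>0$ and $p=2L^2$. Suppose that
$$\|e_j^\top Mu\|_p\le\delta|u|_\Sigma+\delta^2|u|_1\qquad\text{for all }j\le d,\ u\in\mathbb R^d.$$
Then $\rho\lesssim\delta L^{3/2}$.

**Corollary 4.** Let $\Sigma=\operatorname{Cov}(W)$ be any correlation matrix, possibly singular.

(a) Let $W_j=f_j(G)$, with $G$ standard Gaussian in any dimension, $f_j\in C^2$ and $\sup_x\|\nabla^2f_j(x)\|_{\rm op}\le\varepsilon$. Then $\rho\lesssim\varepsilon L^{5/2}$.

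(b) Let $W_j=I_q(f_j)$ be multiple Wiener–Itô integrals. Suppose each $f_j$ has norm at most $\varepsilon$ as an operator $\mathfrak H^{\otimes r}\to\mathfrak H^{\otimes(q-r)}$, for $1\le r<q$. Then $\rho\le C_q\,\varepsilon L^{2q-1/2}$.

(c) Let $W=n^{-1/2}\sum_{i\le n}X_i$, with $X_i$ i.i.d. and log-concave. Then $\rho\lesssim\sqrt{L^3/n}$.

Part (a) is a second-order Poincaré inequality in the sense of [Ch]. In this setting (3) gives $(\varepsilon L^{5/2})^{1/2}$, so the new bound is the square of the old one. For standardized Gaussian quadratic forms with operator norms $O(n^{-1/2})$, the rate improves from $n^{-1/4}$ to $n^{-1/2}$.

Part (c) is optimal by [FK21, Proposition 1.1]. It improves the known rate when $\log d=o(\log n)$, and it does not use the KLS theorem.

We do not claim that the powers of $L$ in Theorem 3 and Corollary 4(a),(b), or the factor $\sqrt L$ in Theorem 1(c), are optimal.

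**Method.** The proof of (2) bounds a Hessian at each interpolation time separately. We integrate in time first, using Nazarov's normal-cone argument [Na] in space-time (Lemma 5). Theorem 3 also needs a sparse representation of facet barycenters (Lemma 7). The use of the divergence theorem on facets and ridges follows [FKLZ], and localization near the boundary follows [Lo].

## 2. Preliminaries

Greek indices range over $\{\pm1,\dots,\pm d\}$, with $x_{-j}=-x_j$ for $x\in\mathbb R^d$. For $c=(c_\alpha)\in\mathbb R^{2d}$, let
$$R_c=\{x:x_\alpha\le c_\alpha\text{ for all }\alpha\},\qquad \underline c=\min_\alpha c_\alpha.$$

We use two standard facts, which follow from [FK21, Lemmas 2.1 and 2.4]. The first is Nazarov's inequality:
$$P(Z\in R_{c+r\mathbf 1})-P(Z\in R_c)\lesssim r\sqrt L\qquad(r>0).\tag{4}$$
The second is the smoothing inequality. If $\xi$ is an independent centered Gaussian vector with coordinate variances $\eta^2$, then
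$$\rho(W,Z)\lesssim\rho(W+\xi,Z+\xi)+\eta L.\tag{5}$$

Let $g$ be an independent standard Gaussian vector. The substitution
$$(W,\Sigma,M)\longmapsto\Big(\frac{W+\eta g}{\sqrt{1+\eta^2}},\ \frac{\Sigma+\eta^2I}{1+\eta^2},\ \frac M{1+\eta^2}\Big)\tag{6}$$
preserves (1) and does not increase $D$. By (5) with $\eta\to0$, we may assume in Theorem 1 that $\Sigma$ is invertible. For Theorem 3 we will apply (6) with a fixed $\eta>0$.

Write $\Sigma=VV^\top$ with $V$ invertible. Let $v_j=V^\top e_j$ and $v_{-j}=-v_j$; these are unit vectors. From now on, offsets $c$ satisfy $c_j+c_{-j}>0$. Then
$$P_c=V^{-1}R_c=\{z:\langle v_\alpha,z\rangle\le c_\alpha\text{ for all }\alpha\}$$
is a parallelepiped. It has facets $F_\alpha$ and ridges $F_{\alpha\beta}=F_\alpha\cap F_\beta$ for $\beta\ne\pm\alpha$.

Let $\phi$ be the standard Gaussian density on $\mathbb R^d$. For a facet or ridge $F_J$, integrate against its Hausdorff measure to define
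$$\gamma_J=\int_{F_J}\phi,\qquad m_J=\frac1{\gamma_J}\int_{F_J}z\,\phi(z).$$
Put $S(c)=\sum_\alpha\gamma_\alpha$. This is the derivative of $r\mapsto P(Z\in R_{c+r\mathbf1})$ at $0$.

Jensen's inequality gives $\gamma_Je^{\langle u,m_J\rangle}\le\int_{F_J}e^{\langle u,z\rangle}\phi(z)\le e^{|u|^2/2}$. Taking $u=m_J$, and using $m_J\in F_J$, we get
$$\gamma_J\le e^{-|m_J|^2/2},\qquad |m_J|\ge|\underline c|,\qquad |m_J|\ge|c_\alpha|\quad(\alpha\in J).\tag{7}$$

Let $\theta=\theta_{\alpha\beta}$ be the angle between $v_\alpha$ and $v_\beta$. Let $v_{\alpha\beta}\perp v_\alpha$ be the outer unit normal of $F_\alpha$ along $F_{\alpha\beta}$. If $n_\pm$ are the unit vectors in the directions $v_\alpha\pm v_\beta$, then
$$v_\alpha,\,v_\beta=\cos\tfrac\theta2\,n_+\pm\sin\tfrac\theta2\,n_-,\qquad v_{\alpha\beta},\,v_{\beta\alpha}=\sin\tfrac\theta2\,n_+\mp\cos\tfrac\theta2\,n_-.$$
Consequently
$$v_\alpha v_{\alpha\beta}^\top+v_\beta v_{\beta\alpha}^\top=\sin\theta\,(n_+n_+^\top-n_-n_-^\top),\qquad |v_{\alpha\beta}+v_{\beta\alpha}|\le\theta.\tag{8}$$

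Let $H(c)$ be the Hessian at $x=0$ of
$$P(Z+x\in R_c)=\int_{P_c}\phi(z-V^{-1}x)\,dz.$$
The divergence theorem on $P_c$ and on $F_\alpha$ gives, respectively,
$$H(c)=-V^{-\top}\Big(\sum_\alpha\gamma_\alpha v_\alpha m_\alpha^\top\Big)V^{-1},\tag{9}$$
$$\gamma_\alpha m_\alpha=c_\alpha\gamma_\alpha v_\alpha-\sum_\beta\gamma_{\alpha\beta}v_{\alpha\beta}.\tag{10}$$
Put $\hat M=V^{-1}MV^{-\top}$, so that $v_j^\top\hat Mv_k=M_{jk}$. Then
$$\langle M,H(c)\rangle=-\sum_\alpha\gamma_\alpha\,v_\alpha^\top\hat Mm_\alpha.\tag{11}$$

## 3. A space-time Nazarov inequality

Let $B\ge1$. Call a $C^2$ path of offsets $c(s)$, $1\le s\le2$, *$B$-regular* if each index $\alpha$ satisfies one of the following on all of $[1,2]$:

(i) $|c_\alpha-sc_\alpha'|\le B$ and $|c_\alpha''|\le B$;

(ii) $|c_\alpha|\ge4\sqrt L$.

**Lemma 5.** Along a $B$-regular path,
$$\int_1^2\Big(\sum_\alpha(B+|c_\alpha|)\gamma_\alpha+\sum_{\{\alpha,\beta\}}\gamma_{\alpha\beta}\sin\theta_{\alpha\beta}\Big)ds\lesssim B^2.$$
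In particular, $\int_1^2S(c(s))\,ds\lesssim B$. Both bounds remain true if some constraints are deleted, or if $c$ is replaced by $c+r\mathbf1$ with $0\le r\le1$.

*Proof.* We use (ii) only in the weaker form $|c_\alpha|\ge3\sqrt L$. This covers the shifted path, with $B+1$ in place of $B$.

By (7), the faces involving an index of type (ii) contribute $\lesssim Bd^2e^{-9L/4}\le B$. Deleting these constraints only enlarges the other faces. So it suffices to treat a polyhedron defined by an arbitrary collection of constraints of type (i).

For each facet or ridge $J$, consider the triples $(z,s,a)$ with
$$1<s<2,\qquad z\in\operatorname{relint}F_J(s),\qquad 0<a_\alpha<\frac1{4(B+|c_\alpha(s)|)}\quad(\alpha\in J),$$
and $a_\alpha=0$ for $\alpha\notin J$. Define
$$\Psi(z,s,a)=\Big(z+\sum_\alpha a_\alpha v_\alpha,\ \ s-a\cdot c'(s)\Big).$$
We have $B|a|_1\le\frac12$. Since $|c_\alpha'|\le B+|c_\alpha|$, the image of $\Psi$ lies in $\mathbb R^d\times[\frac12,\frac52]$.

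*Step 1: $\Psi$ is injective on the union of all these domains.* Suppose $\Psi(z,s,a)=\Psi(\bar z,\bar s,\bar a)$. Then
$$\sum_\alpha(a_\alpha-\bar a_\alpha)v_\alpha=\bar z-z,\qquad a\cdot c'(s)-\bar a\cdot c'(\bar s)=s-\bar s.$$
If $a_\alpha>0$, then constraint $\alpha$ is active at $(z,s)$, so
$$\langle v_\alpha,\bar z-z\rangle\le c_\alpha(\bar s)-c_\alpha(s)\le c_\alpha'(s)(\bar s-s)+\tfrac B2(\bar s-s)^2.$$
Multiply by $a_\alpha$, sum over $\alpha$, and add the same inequality with the two points exchanged. This gives
$$|z-\bar z|^2+(s-\bar s)^2\le\tfrac B2(|a|_1+|\bar a|_1)(s-\bar s)^2\le\tfrac12(s-\bar s)^2.$$
Hence $(z,s)=(\bar z,\bar s)$. This point determines $J$, and $a=\bar a$ by linear independence.

*Step 2: the Jacobian.* Let $\Gamma$ be the Gram matrix of $(v_\alpha)_{\alpha\in J}$. The map $\Psi$ fixes the component of $z$ orthogonal to these vectors. In the coordinates $(\langle v_\alpha,\cdot\rangle)_{\alpha\in J}$ on their span, it is
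$$(a,s)\mapsto\big(c_J(s)+\Gamma a,\ s-a\cdot c_J'(s)\big).$$
Lebesgue measure on the span is $(\det\Gamma)^{-1/2}$ times Lebesgue measure in these coordinates. So the Jacobian of $\Psi$ is
$$\sqrt{\det\Gamma}\,\big(1-a\cdot c_J''+c_J'^\top\Gamma^{-1}c_J'\big)\ge\sqrt{\det\Gamma}\,\Big(\tfrac12+\max_{\alpha\in J}|c_\alpha'|^2\Big).$$
By (i), $B+|c_\alpha|\le2B(1+|c_\alpha'|)$. Hence the Jacobian is at least
$$\frac{\sqrt{\det\Gamma}}{16B^2}\max_{\alpha\in J}(B+|c_\alpha|)^2.$$
Here $\sqrt{\det\Gamma}$ equals $1$ for a facet and $\sin\theta_{\alpha\beta}$ for a ridge.

*Step 3: comparison of measures.* We have
$$\phi\Big(z+\sum a_\alpha v_\alpha\Big)=\phi(z)\exp\Big(-a\cdot c-\tfrac12\Big|\sum a_\alpha v_\alpha\Big|^2\Big)\ge e^{-1}\phi(z).$$
Give $\mathbb R^d\times[\frac12,\frac52]$ the measure $\phi(z)\,dz\,ds$, which has total mass $2$. Change variables and integrate out $a$. The image associated with a facet has measure $\gtrsim B^{-2}\int_1^2(B+|c_\alpha|)\gamma_\alpha\,ds$. The image associated with a ridge has measure $\gtrsim B^{-2}\int_1^2\gamma_{\alpha\beta}\sin\theta_{\alpha\beta}\,ds$. By Step 1 the images are disjoint, which proves the lemma. ∎

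## 4. From Hessian bounds to rectangle bounds

**Proposition 6.** Let $0\le\vartheta\le\sqrt L$. Let $w\ge0$ be a deterministic measurable function of the offsets such that

(W1) $w(c)\lesssim d^2e^{-\underline c^2/4}$;

(W2) $\int_1^2w(c(s))\,ds\lesssim B(B+\vartheta)$ along every $B$-regular path.

Suppose a random variable $Y\ge0$ satisfies $|\langle M,H(c)\rangle|\le Yw(c)$ for all $c$. Then
$$\rho\lesssim\delta\big(L+(1+\vartheta)\log(1/\delta)\big)\qquad\text{whenever }EY\le\delta,\ 0<\delta\le\tfrac12,\tag{12}$$
and $\rho\lesssim\|Y\|_2L$.

*Proof.* Constant paths are $4\sqrt L$-regular, so (W2) gives $w\lesssim L$ everywhere.

*Step 1: interpolation.* Take $Z$ independent of $(W,\tau)$, and fix a rectangle $R_b$. Put
$$W_\lambda=\frac{\lambda W+Z}{\sqrt{1+\lambda^2}},\qquad c_\alpha(\lambda)=\sqrt{1+\lambda^2}\,b_\alpha-\lambda W_\alpha .$$
For $f_t(x)=P(x+\sqrt tZ\in R_b)$, the heat equation and (1) give
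$$\frac d{dt}Ef_t(\sqrt{1-t}\,W)=-\tfrac12E\langle M,\nabla^2f_t(\sqrt{1-t}\,W)\rangle.$$
With $t=(1+\lambda^2)^{-1}$, this becomes
$$\frac d{d\lambda}P(W_\lambda\in R_b)=\frac\lambda{1+\lambda^2}E\langle M,H(c(\lambda))\rangle.$$

By (5), $\rho\lesssim\rho(W_{1/\delta},Z)+\delta L$. Let $K=\sqrt{2\log(2d/\delta)}$, so that $P(|Z|_\infty>K)\le\delta$. Let $\rho'$ be the distance between $W_{1/\delta}$ and $Z$ over rectangles contained in $[-K,K]^d$. Intersecting an arbitrary rectangle with this cube gives $\rho(W_{1/\delta},Z)\le2\rho'+\delta$. Therefore
$$\rho\lesssim\delta L+\sup_{|b|_\infty\le K}E\Big[Y\int_0^{1/\delta}w(c(\lambda))\frac{\lambda\,d\lambda}{1+\lambda^2}\Big].\tag{13}$$

*Step 2: a pathwise bound.* Let $T=\min\{K,|W|_\infty+4\sqrt L\}$. For an integer $k\ge0$, put $\lambda=2^ks$ with $1\le s\le2$. Then
$$c_\alpha-s\,\partial_sc_\alpha=\frac{b_\alpha}{\sqrt{1+\lambda^2}},\qquad \partial_s^2c_\alpha=\frac{4^kb_\alpha}{(1+\lambda^2)^{3/2}}.$$
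Thus indices with $|b_\alpha|\le T$ satisfy (i) with $B_k=1+2^{-k}T$. All other indices have $|b_\alpha|>|W|_\infty+4\sqrt L$, and so satisfy (ii). Using $w\lesssim L$ on $[0,1]$ and (W2) on each dyadic interval, we obtain for $\Lambda\ge2$
$$\int_0^\Lambda w(c(\lambda))\frac{\lambda\,d\lambda}{1+\lambda^2}\lesssim L+\sum_{0\le k\le\log_2\Lambda}B_k(B_k+\vartheta)\lesssim L+T^2+(1+\vartheta)\log\Lambda.\tag{14}$$
Taking $\Lambda=1/\delta$ and using $T\le K$ proves (12).

*Step 3: the $L^2$ bound.* It suffices to show $\rho\lesssim\delta L$ whenever $\|Y\|_2\le\delta$ and $0<\delta\le\frac12$. Put $\Lambda=2L^2$. If $1/\delta\le\Lambda$, this follows from (12), because $\sqrt L\log\Lambda\lesssim L$.

Now assume $1/\delta>\Lambda$. Then (12) gives $\rho\lesssim\delta^{1/3}$. Comparing the tails of $|W|_\infty$ and $|Z|_\infty$ yields
$$ET^4\lesssim L^2+E|Z|_\infty^4+\rho K^4\lesssim L^2.$$
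By (14), the part of the integral in (13) over $[0,\Lambda]$ has $L^2$ norm $\lesssim L$.

For $\lambda\ge\Lambda$, let $r=3\sqrt{\log(d\lambda)}$. By (W1), $w(c(\lambda))\lesssim1/\lambda$ unless $|\underline c(\lambda)|<r$. The two events $\{\underline c(\lambda)\ge\pm r\}$ say that $W$ lies in rectangles whose offsets differ by $2r/\lambda$. So (4) gives
$$P(|\underline c(\lambda)|<r)\lesssim\rho+r\sqrt L/\lambda\lesssim\delta^{1/3}+L\lambda^{-1/2}.$$
Since $w\lesssim L$, it follows that
$$\|w(c(\lambda))\|_2\lesssim L\delta^{1/6}+L^{3/2}\lambda^{-1/4}.$$
The integral of the right side against $d\lambda/\lambda$ over $[\Lambda,1/\delta]$ is $\lesssim L$. The Cauchy–Schwarz inequality in (13) finishes the proof. ∎

## 5. Proof of Theorem 1

**(a) and (b).** By the definition of $D$, each of $|v_\alpha^\top\hat Mv_\alpha|$ and $|n_\pm^\top\hat Mn_\pm|$ is at most $D$. Substitute (10) into (11) and use (8). This gives $|\langle M,H(c)\rangle|\le Dw(c)$, where
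$$w(c)=\sum_\alpha|c_\alpha|\gamma_\alpha+2\sum_{\{\alpha,\beta\}}\gamma_{\alpha\beta}\sin\theta_{\alpha\beta}.$$
Condition (W1) follows from (7). Condition (W2) with $\vartheta=0$ follows from Lemma 5. Apply Proposition 6 with $Y=D$.

**(c).** Take $Y=\sigma^{-1}\max_{j,k}|M_{jk}|$ and $w=\sigma\sum_{j,k}|H_{jk}|$. Since $V^{-\top}v_j=e_j$ and $\|V^{-1}\|_{\rm op}=1/\sigma$, formula (9) gives
$$\sigma|H_{jk}|\le\gamma_j|m_j|+\gamma_{-j}|m_{-j}|.$$
Together with (7), this proves (W1). Splitting according to whether $|m_\alpha|\le4\sqrt L$, it also gives
$$\sigma\sum_j|H_{jj}|\lesssim1+\sqrt L\,S(c).\tag{15}$$

For the off-diagonal entries, write $Z=Z^0+\sigma g$ with $g$ standard Gaussian and independent of $Z^0$. Conditionally on $Z^0$, let $q_j$ be the probability that $Z_j\in[-c_{-j},c_j]$. Let $t_j$ be the sum of the conditional densities of $Z_j$ at the two endpoints. For $I\subset\{1,\dots,d\}$, put
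$$A_I=\sum_{j\in I}t_j\prod_{l\in I\setminus\{j\}}q_l.$$
Applying (4) to $g$ gives $A_I\lesssim\sqrt L/\sigma$. Also $EA_I=S_I(c)$, where $S_I$ denotes $S$ computed with only the constraints $\pm j$, $j\in I$.

An ordered pair $j\ne k$ satisfies $j\in I$, $k\notin I$ for one quarter of all sets $I$. By conditional independence,
$$\sum_{j\ne k}|H_{jk}|\le E\sum_{j\ne k}t_jt_k\prod_{l\ne j,k}q_l=\frac4{2^d}\sum_IE[A_IA_{I^c}]\lesssim\frac{\sqrt L}\sigma\cdot\frac1{2^d}\sum_IS_I(c).$$
With (15) and Lemma 5, this gives $\int_1^2w\,ds\lesssim B\sqrt L$ along $B$-regular paths. Apply Proposition 6 with $\vartheta=\sqrt L$. ∎

## 6. Proof of Theorem 3

Let $k_0=\lfloor12L\rfloor+2$. Call a vector *sparse* if it lies in the span of at most $k_0$ of the vectors $v_j$. Define
$$h_{\alpha\beta}=\langle v_{\alpha\beta},m_{\alpha\beta}-m_\alpha\rangle>0,\qquad \kappa_\alpha=\frac1{\gamma_\alpha}\sum_\beta\gamma_{\alpha\beta}h_{\alpha\beta}.$$
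Thus $h_{\alpha\beta}$ is the distance from $m_\alpha$ to the affine hull of $F_{\alpha\beta}$.

**Lemma 7.** If $\gamma_\alpha\ge d^{-12}$, then $m_\alpha$ is a convex combination of sparse vectors of norm $\lesssim|m_\alpha|+\kappa_\alpha$.

*Proof.* Let $X$ have density $\phi/\gamma_\alpha$ on $F_\alpha$. Let $\mathcal E\subset v_\alpha^\perp$ be the span of those eigenvectors of $\operatorname{Cov}X$, restricted to $v_\alpha^\perp$, whose eigenvalues are below $e^{-3}$. Let $k=\dim\mathcal E$, and let $\Pi$ be the orthogonal projection onto $\mathcal E$.

The density of $\Pi X$ is at most $(2\pi)^{-k/2}/\gamma_\alpha$, so its entropy is at least $\frac k2\log2\pi+\log\gamma_\alpha$. Gaussians maximize entropy for a given covariance, so the entropy is also at most $\frac k2\log2\pi-k$. Hence $k\le12L$.

The variable $\langle v_{\alpha\beta},m_{\alpha\beta}-X\rangle$ is nonnegative and log-concave, with mean $h_{\alpha\beta}$. By Borell's lemma (the comparability of $L^1$ and $L^2$ norms of log-concave variables), its standard deviation is $\lesssim h_{\alpha\beta}$. By the definition of $\mathcal E$,
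$$|(I-\Pi)v_{\alpha\beta}|\lesssim h_{\alpha\beta}.\tag{16}$$

Consider the set of vectors $a=(a_\beta)$ with nonnegative entries such that
$$\sum_\beta a_\beta\Pi v_{\alpha\beta}=-\Pi m_\alpha,\qquad\sum_\beta a_\beta h_{\alpha\beta}=\kappa_\alpha.$$
This is a compact polytope with $k+1$ equality constraints, so each vertex has at most $k+1$ nonzero entries.

By (10), the polytope contains $(\gamma_{\alpha\beta}/\gamma_\alpha)_\beta$, and the affine map $a\mapsto c_\alpha v_\alpha-\sum_\beta a_\beta v_{\alpha\beta}$ sends this point to $m_\alpha$. So $m_\alpha$ is a convex combination of the images of the vertices.

Each such image lies in the span of at most $k+2$ of the $v_j$, and is therefore sparse. Its projection onto $\mathbb Rv_\alpha\oplus\mathcal E$ equals that of $m_\alpha$. By (16), its remaining component has norm $\lesssim\kappa_\alpha$. ∎

*Proof of Theorem 3.* We may assume $\eta:=\delta\sqrt{k_0}\le1$, since otherwise the bound is trivial. Apply (6) with this $\eta$. By (5), the cost is $\eta L\lesssim\delta L^{3/2}$. From now on, all notation refers to the new $W$, $\Sigma$ and $M$.

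If $u$ has $k$ nonzero entries, then $\delta|u|_1\le\sqrt{2k/k_0}\,|u|_\Sigma$. Put $\xi_\alpha=\hat M^\top v_\alpha$. The hypothesis then gives
$$\|\langle\xi_\alpha,y\rangle\|_p\lesssim\delta|y|\quad\text{for sparse }y,\qquad\|\langle\xi_\alpha,y\rangle\|_p\lesssim\delta\sqrt d\,|y|\quad\text{for all }y.$$
Define
$$Y_0=\max_\alpha\ \sup_{y\text{ sparse},\,|y|\le1}|\langle\xi_\alpha,y\rangle|+d^{-2}\max_\alpha|\xi_\alpha|.$$
The sparse unit spheres have $\frac12$-nets with at most $(5d)^{k_0}\le e^{Cp}$ points in total. So the first term has $L^p$ norm $\lesssim\delta$. Also $E\sum_\alpha|\xi_\alpha|^2\lesssim d^3\delta^2$. Hence $\|Y_0\|_2\lesssim\delta$.

We now bound the terms of (11). If $\gamma_\alpha\ge d^{-12}$, Lemma 7 gives
$$\gamma_\alpha|\langle\xi_\alpha,m_\alpha\rangle|\lesssim Y_0\gamma_\alpha(|m_\alpha|+\kappa_\alpha).$$
Otherwise (7) gives
$$\gamma_\alpha|\langle\xi_\alpha,m_\alpha\rangle|\lesssim d^2Y_0\gamma_\alpha^{3/4}\le d^{-1}Y_0e^{-\underline c^2/4}.$$
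By (10),
$$\gamma_\alpha\kappa_\alpha=\gamma_\alpha(|m_\alpha|^2-c_\alpha^2)+\sum_\beta\gamma_{\alpha\beta}\langle v_{\alpha\beta},m_{\alpha\beta}\rangle.$$
Sum over $\alpha$ and use the inequality in (8). We obtain $|\langle M,H(c)\rangle|\lesssim Y_0\tilde w(c)$, where
$$\tilde w(c)=e^{-\underline c^2/4}+\sum_\alpha\gamma_\alpha(1+|m_\alpha|^2)+\sum_{\{\alpha,\beta\}}\gamma_{\alpha\beta}\theta_{\alpha\beta}|m_{\alpha\beta}|.$$
This quantity is closely related to the "facet sensitivity" of [LM], whose uniform bound comes from [GZ]. We need a bound integrated along paths.

By (7), $\tilde w$ satisfies (W1), and the faces with $|m_J|>4\sqrt L$ contribute $O(1)$ to it. To every other ridge, attach the set of points $z+n$, where $z\in\operatorname{relint}F_{\alpha\beta}$, $n$ lies in the cone generated by $v_\alpha,v_\beta$, and $0<|n|\le L^{-1/2}$.

These sets are disjoint, because $z$ is the point of $P_c$ nearest to $z+n$. They lie in $P_{c+L^{-1/2}\mathbf1}\setminus P_c$. Since $\langle z,n\rangle=\langle m_{\alpha\beta},n\rangle\le4$, each has Gaussian measure $\gtrsim\gamma_{\alpha\beta}\theta_{\alpha\beta}/L$. Therefore
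$$\tilde w(c)\lesssim1+LS(c)+L^{3/2}\int_0^{L^{-1/2}}S(c+r\mathbf1)\,dr.$$
By Lemma 5, $\int_1^2\tilde w\,ds\lesssim LB$ along $B$-regular paths. Proposition 6, with $w=\tilde w/\sqrt L$, $Y=C\sqrt L\,Y_0$ and $\vartheta=\sqrt L$, gives $\rho\lesssim\delta L^{3/2}$. ∎

## 7. Proof of Corollary 4

**(a).** Write $G=X_1$ for a Brownian motion $X$. Let $f_{j,t}(x)=Ef_j(x+X_{1-t})$, and put
$$a_j(t)=\nabla f_{j,t}(X_t),\qquad A_j(t)=\nabla^2f_{j,t}(X_t).$$
Then $W_j=\int_0^1\langle a_j,dX\rangle$, $\ da_j=A_j\,dX$, and $\|A_j\|_{\rm op}\le\varepsilon$.

Only the symmetric part of $\tau$ matters in (1). By Gaussian integration by parts, the matrix with entries
$$\int_0^1\langle a_j(1),a_k(t)\rangle\,dt=Q_{jk}+N_{jk}$$
is a Stein kernel, where
$$Q_{jk}=\int_0^1\langle a_j,a_k\rangle\,dt,\qquad N_{jk}=\int_0^1\Big\langle A_j(r)\int_0^ra_k(t)\,dt,\ dX_r\Big\rangle.$$
By Itô's isometry, $EQ=\Sigma$.

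We center $Q$ by the Maurey–Pisier rotation. Let $X'$ be an independent copy of $X$. For each $\theta$, the processes
$$X^\theta=X\sin\theta+X'\cos\theta,\qquad\dot X^\theta=X\cos\theta-X'\sin\theta$$
are independent Brownian motions. A superscript $\theta$ will denote evaluation along $X^\theta$. Differentiating $Q^\theta$ in $\theta$ gives $Q-\Sigma=U+U^\top$, where
$$U_{jk}=E\Big[\int_0^{\pi/2}\!\!\int_0^1\langle A_j^\theta(t)a_k^\theta(t),\dot X_t^\theta\rangle\,dt\,d\theta\ \Big|\ X\Big].$$
So we may take $M=N+2U$.

Fix $u$, and let $\mathcal A=\big(\int_0^1|\sum_ku_ka_k|^2dt\big)^{1/2}$. The martingale defining $e_j^\top Nu$ has quadratic variation at most $\varepsilon^2\mathcal A^2$. Given $X^\theta$, the inner integral in $e_j^\top Uu$ is centered Gaussian with standard deviation at most $\varepsilon\mathcal A^\theta$. The Burkholder–Davis–Gundy and Minkowski inequalities therefore give
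$$\|e_j^\top Mu\|_p\lesssim\sqrt p\,\varepsilon\|\mathcal A\|_p.$$

Now $\|\mathcal A\|_2=|u|_\Sigma$, and $\mathcal A$ is $\varepsilon|u|_1$-Lipschitz in Cameron–Martin directions. By Gaussian concentration,
$$\|\mathcal A\|_p\lesssim|u|_\Sigma+\sqrt p\,\varepsilon|u|_1.$$
Theorem 3 applies with $\delta=C\sqrt p\,\varepsilon\lesssim L\varepsilon$.

**(b).** Use the kernel $\tau_{jk}=q^{-1}\langle\mathsf DW_j,\mathsf DW_k\rangle$, where $\mathsf D$ is the Malliavin derivative. With $f_u=\sum_ku_kf_k$, the product formula [NP] gives
$$e_j^\top Mu=q\sum_{r=1}^{q-1}(r-1)!\binom{q-1}{r-1}^2I_{2q-2r}(f_j\tilde\otimes_rf_u).$$
We have $\|f_j\otimes_rf_u\|\le\varepsilon\|f_u\|\le\varepsilon|u|_\Sigma$. By hypercontractivity, $\|e_j^\top Mu\|_p\le C_qp^{q-1}\varepsilon|u|_\Sigma$. Apply Theorem 3.

**(c).** We may assume $L^3\le n$. Write $X_i=AY_i$, with $Y_i$ isotropic and log-concave and $AA^\top=\Sigma$.

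First suppose that $Y_1$ has compact support and a density bounded below on it. By [Fa, Theorem 2.3 and Proposition 3.2], it has a Stein kernel $\tau_0(Y_1)$ with mean $I$ such that $\|y^\top\tau_0(Y_1)y\|_r\le8r^2$ for all unit vectors $y$ and all $r\ge1$. Then $n^{-1}\sum_iA\tau_0(Y_i)A^\top$ is a Stein kernel for $W$.

Independent centered variables with $\|\zeta_i\|_r\lesssim r^2$ for all $r\ge1$ satisfy $\|\sum_{i\le n}\zeta_i\|_r\lesssim\sqrt{nr}+r^2$ [KC, Theorem 3.1]. The variable $D$ is the maximum of $O(d^2)$ absolute values of averages of this kind. Taking $r=2L$ gives
$$\|D\|_2\lesssim\sqrt{L/n}+L^2/n\lesssim\sqrt{L/n}.$$
Apply Theorem 1(b).

A general $Y_1$ is a weak limit of such vectors: convolve with a small Gaussian, condition on a large ball, and restandardize. The bound passes to the limit by the portmanteau theorem and (4). ∎

## 8. Proof of Theorem 2

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For $n\ge3$, let $y=\Phi^{-1}(1-1/n)\asymp\sqrt{\log n}$. Since $\varphi(y)\ge y/n$ and $\Phi$ is log-concave, $\Phi(y-a)^n\le\Phi(y)^ne^{-ay}$. Thus
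$$\Phi(y)^n-\Phi(y-a)^n\gtrsim\min\{1,ay\}\qquad(a\ge0).\tag{17}$$

**(b).** Take $W=\sqrt{1+\delta}\,Z$, so that $M=\delta I$. Apply (17) with $n=d$ and $a=y(1-(1+\delta)^{-1/2})$.

**(a).** The example in (b) has $D=\Delta_1=\delta$. So it suffices to find an example with $\rho\gtrsim\delta\log(1/\delta)$. We construct it in $\mathbb R^2$ and then append independent standard normal coordinates.

Let $\varepsilon=\delta/8$ and $a=3\sqrt\varepsilon\le\frac34$. Define
$$h(x)=\varepsilon\frac{x_1x_2}{|x|^4}\,1_{\{a\le|x|\le1\}}.$$
The function $h$ is even and has integral zero. On the unit disc, $|h|\le1/18<\phi$. Hence $\phi+h$ is the density of a centered vector $W$. Testing on the positive quadrant gives
$$\rho\ge\frac\varepsilon2\log\frac1a\gtrsim\delta\log\frac1\delta.$$

It remains to construct the kernel. For a test function $f$, put $g(r)=\int_{S^1}\omega_1\omega_2f(r\omega)\,d\omega$. Then $g(0)=g'(0)=0$. The Gaussian part of the density contributes nothing to the following expectation, so polar coordinates give
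$$\begin{aligned}E\big[\langle W,\nabla f(W)\rangle-\operatorname{tr}\nabla^2f(W)\big]&=\varepsilon\int_a^1\Big(g'-\frac{g''}r-\frac{g'}{r^2}+\frac{4g}{r^3}\Big)dr\\&=\varepsilon\Big[g-\frac{g'}r-\frac{2g}{r^2}\Big]_a^1.\end{aligned}$$
By Taylor's formula, this equals $\varepsilon\int_0^1(k_1-k_a)(u)\,g''(u)\,du$, where
$$k_r(u)=\Big((r-u)\big(1-2r^{-2}\big)-r^{-1}\Big)1_{\{u<r\}},\qquad\int_0^1|k_r|\le2.$$
Moreover $g''(u)=\int_{S^1}\omega_1\omega_2\langle\omega\omega^\top,\nabla^2f(u\omega)\rangle\,d\omega$. Hence $I+M(W)$ is a Stein kernel, where
$$M(u\omega)=\frac{\varepsilon\,(k_1-k_a)(u)\,\omega_1\omega_2}{u\,(\phi+h)(u\omega)}\,\omega\omega^\top.$$
Since $\int_{S^1}|\omega_1\omega_2|\,d\omega=2$, we get $E\|M(W)\|_{\rm op}\le8\varepsilon=\delta$. This bounds both $ED$ and $\Delta_1$.

This example uses the definition (1), as in [FK21]. We make no claim that $\log(1/\delta)$ is necessary if the Stein identity is required for all vector fields rather than only for gradients.

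**(c).** Let $n=\lfloor\sqrt d\rfloor$ and $\sigma'=\sqrt{\sigma^2+\Delta}$. Then $\sigma'-\sigma\ge\Delta/(3\sigma)$. With independent standard normal variables $\zeta_i$ and $g_{il}$, $i,l\le n$, set
$$Z_{il}=\sqrt{1-\sigma^2}\,\zeta_i+\sigma g_{il},\qquad W_{il}=\sqrt{1-\sigma^2}\,\zeta_i+\sigma'g_{il}.$$
Pad both vectors with independent standard normal coordinates. The smallest eigenvalue of $\Sigma$ is $\sigma^2$, and $\Delta_2=\Delta$.

Let $N=\max_lg_{1l}$. For $\sigma\le s\le\sigma'$, let $F_s$ be the distribution function of $U_s=\sqrt{1-\sigma^2}\,\zeta_1+sN$. Then
$$\partial_sF_s(x)=-F_s'(x)\,E[N\mid U_s=x].$$
The variable $U_s$ is a $\sqrt2$-Lipschitz function of standard Gaussians. By Gaussian isoperimetry, $F_s'\ge\varphi(\Phi^{-1}(F_s))/\sqrt2$.

The function $x\mapsto E[N\mid U_s=x]$ is increasing, since its derivative is a positive multiple of the conditional variance. Also $\operatorname{Var}N\le1$. So whenever $F_s(x)\ge\frac12$ and $d$ is large,
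$$E[N\mid U_s=x]\ge E[N\mid U_s\le x]\ge EN-2\gtrsim\sqrt L.$$
Thus $s\mapsto\Phi^{-1}(F_s(x))$ decreases at rate $\gtrsim\sqrt L$ whenever it is nonnegative.

Choose $x$ with $F_\sigma(x)=\Phi(y)$. Then $F_{\sigma'}(x)\le\Phi(y-a)$ for some $a\gtrsim\min\{y,\sqrt L\,\Delta/\sigma\}$. Since $\rho\ge F_\sigma(x)^n-F_{\sigma'}(x)^n$, inequality (17) completes the proof. ∎
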